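# Uncertainty product of trapped bosons at all strengths of a long-range repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The many-particle position and momentum variances of $N$ bosons with harmonic repulsion in an anharmonic trap are treated analytically. In the first application, an interaction quench, exact short-time laws show that the position variance can shrink while the cloud expands. The strong-coupling evolution is solved as well. In the second application, the pathway from condensation to fragmentation, the large-$N$ variances are determined uniformly over all interaction strengths, for every even polynomial trap of degree at least four. The outcome depends on the parity of $N$. In the quartic trap the uncertainty product has a maximum and tends to $1/4$ for every even $N$, whereas it diverges for every odd $N\ge3$. The number of depleted particles at the maximum is bounded independently of $N$.

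## I. Introduction

A trapped Bose gas can be fully condensed in the infinite-particle limit and still have position and momentum variances that differ from their Gross–Pitaevskii values [1]. In a harmonic trap these variances are known exactly, because the center of mass separates [1,2]. In an anharmonic trap this separation is lost.

Klaiman, Streltsov, and Alon [3] studied numerically bosons in the trap $x^4/4$ with the repulsion $-\lambda_0(x_1-x_2)^2$. After an interaction quench, for $N=100$ and $100{,}000$, the many-body and mean-field variances initially moved in opposite directions. In the ground state, for $N=20$ and $\lambda_0\le0.16$, the position variance fell, the momentum variance rose, and their product passed through a maximum as the system fragmented.

At fixed coupling, the rigorous theory of such fluctuations rests on Bogoliubov theory [4] and central limit theorems [5], which require a single condensate. For a double well with vanishing tunneling, Ref. [6] proves that the variance of the population imbalance is $o(N)$. Gap-dependent bounds on the center-of-mass variance appear in [7], and even–odd effects in fragmentation were seen in few-boson computations [8]. These works do not determine the position and momentum variances along the whole pathway.

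The aim here is to do so. Let $v_N$ and $w_N$ be the position and momentum variances per particle, and let $g=\lambda_0N$. For the model of [3], the main result (Theorem 3) is that as $N\to\infty$, *uniformly in* $0\le g<\infty$,

$$
w_N=[1+o(1)]\,w_\infty(g),\qquad
v_N=[1+o(1)]\times\begin{cases}v_\infty(g),&N\text{ even},\\ v_\infty(g)+\tfrac89\lambda_0,&N\text{ odd},\end{cases}
$$

with explicit functions $v_\infty$ and $w_\infty$. We also prove that the maximum found in [3] exists for every even $N$, and that the uncertainty product is unbounded for every odd $N\ge3$.

Section II develops sum rules and a reflection inequality. Section III applies them to the breathing dynamics (III A) and to the pathway to fragmentation (III B). Section IV concludes, and the Appendix contains two limit arguments.

## II. Theoretical framework

Let $V=x^d/d+\cdots$ be an even polynomial of degree $d\ge4$. For $N\ge2$ and $\hbar=m=1$, consider

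$$
H=\sum_j\Big[\tfrac12p_j^2+V(x_j)\Big]-\lambda_0\sum_{j<k}(x_j-x_k)^2,\qquad\lambda_0\ge0 .
$$

Define $Q=N^{-1/2}\sum x_j$, $\Pi=N^{-1/2}\sum p_j$, and $F=N^{-1/2}\sum V'(x_j)$. Up to a constant, which we drop,

$$
H=\sum_jh_j+gQ^2,\qquad h=\tfrac12p^2+U,\qquad U=V-gx^2-\min(V-gx^2).
$$

The eigenpairs of $h$ are $(e_n,\varphi_n)$, $n\ge0$. We write $\omega_n=e_n-e_0$ and $m_0=\langle\varphi_0,x^2\varphi_0\rangle$.

The ground state $\Psi$, of energy $E$, is positive, even and rapidly decaying. It is also the ground state without Bose symmetry, so trial states need not be symmetric. Brackets $\langle\cdot\rangle$ denote expectations in $\Psi$. The variances per particle and the uncertainty product are

$$
v=\langle Q^2\rangle,\qquad w=\langle\Pi^2\rangle,\qquad u=vw\ge\tfrac14 .
$$

Put $\theta=0$ for even $N$ and $\theta=1$ for odd $N$. Constants $c,C>0$ do not depend on $N$.

### A. Sum rules

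With $L=H-E$, integration by parts gives, for a real function $G$ of the positions,

$$
\langle G\Psi,LG\Psi\rangle=\tfrac12\langle|\nabla G|^2\rangle. \tag{1}
$$

The interaction commutes with $Q$ and $\Pi$, so $LQ\Psi=-i\Pi\Psi$ and $L^2Q\Psi=F\Psi$.

Let $\mu$ be the spectral measure of $L$ in the vector $Q\Psi$. By (1), $2\omega\,d\mu(\omega)$ is a probability measure. We denote averages over it by a bar. Applying (1) to linear combinations of $Q$ and $F$ gives

$$
v=\tfrac12\overline{\omega^{-1}},\quad w=\tfrac12\overline{\omega},\quad\langle F^2\rangle=\tfrac12\overline{\omega^3},\quad
\overline{\omega^2}=\langle V''(x_1)\rangle,\quad\overline{\omega^4}=\langle V''(x_1)^2\rangle. \tag{2}
$$

These are dipole sum rules of the standard kind [9]. They show that $\omega^2$ has the same mean and variance as the trap curvature has in the density. They leave low frequencies uncontrolled, and it is there that parity enters.

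### B. A reflection inequality

Keeping $h$ and $\lambda_0$ fixed, set

$$
H_n(s)=\sum_{j\le n}h_j+\lambda_0(x_1+\dots+x_n+s)^2 .
$$

Let $E_n$ be the lowest eigenvalue of $H_n(0)$, with $E_0=0$.

**Lemma 1.** *If $n$ is even, then $H_n(s)\ge E_n$ for all real $s$.*

The proof adapts the matrix inequality of Kennedy, Lieb, and Shastry [10]. The reflection acts between two halves of the particles, much as it acts between spin species in [11].

*Proof.* For a real normalized $\Phi$, regard $T(\mathbf x,\mathbf y)=\Phi(\mathbf x,-\mathbf y)$, with $\mathbf x,\mathbf y\in\mathbb R^{n/2}$, as a Hilbert–Schmidt operator. Let $k=\sum_{j\le n/2}h_j$ and $X=\sum_{j\le n/2}x_j$. Since $h$ is even, the energy of $\Phi$ is

$$
\mathcal E_s(T)=\operatorname{Tr}T^*kT+\operatorname{Tr}TkT^*+\lambda_0\|(X+s)T-TX\|_2^2 .
$$

Take a singular value decomposition $T=\sum t_i|\alpha_i\rangle\langle\beta_i|$. Put $T_1=\sum t_i|\alpha_i\rangle\langle\alpha_i|$ and $T_2=\sum t_i|\beta_i\rangle\langle\beta_i|$, which are both normalized.

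The cross term in the squared norm is $-2\sum t_it_jA_{ij}B_{ij}$, where $A_{ij}=\langle\alpha_i,(X+s)\alpha_j\rangle$ and $B_{ij}=\langle\beta_i,X\beta_j\rangle$. From $2A_{ij}B_{ij}\le A_{ij}^2+B_{ij}^2$,

$$
\|(X+s)T-TX\|_2^2\ge\tfrac12\|[X+s,T_1]\|_2^2+\tfrac12\|[X,T_2]\|_2^2 .
$$

The shift drops out of the commutator. Hence $\mathcal E_s(T)\ge\frac12\mathcal E_0(T_1)+\frac12\mathcal E_0(T_2)\ge E_n$. ∎

Products of even ground states give $E\le E_{N-2}+E_2$ and $E\le E_{N-1}+e_0+\lambda_0m_0$. Treating $x_1+x_2$ (even $N$) or $x_1$ (odd $N$) as the shift in Lemma 1, we obtain

$$
L\ge h_1-E_2\quad(N\text{ even}),\qquad L\ge h_1-e_0-\lambda_0m_0\quad(N\text{ odd}). \tag{3}
$$

In the same way, $H_N(s)\ge E-\theta\lambda_0m_0$ for both parities. Optimizing over $s$ yields, for every normalized $\Phi$,

$$
\langle\Phi,L\Phi\rangle\ge g\langle\Phi,Q\Phi\rangle^2-\theta\,gm_0/N. \tag{4}
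$$

For even $N$, the choice $\Phi\propto(1+sQ)\Psi$ with $s\to0$ already gives the trap-independent bounds $v\le(8g)^{-1/2}$ and $w\ge(g/2)^{1/2}$.

### C. Strong repulsion

For large $g$, $U$ has two global minima $\pm a$, with $V'(a)=2ga$ and $a^{d-2}\sim2g$. Define

$$
\Omega^2=V''(a)\sim2(d-1)g,\qquad\xi=\frac{|x|}a-1,\qquad\varepsilon=\frac1{a^2\sqrt g},\qquad\eta=\varepsilon+\frac\theta N .
$$

The polynomial $U(ay)/(2ga^2)$ has double zeros at $y=\pm1$. Its coefficients converge to those of

$$
U_\infty(y)=y^d/d-y^2/2+1/2-1/d,
$$

so the ratio of the two tends to $1$ uniformly. In particular,

$$
U\ge c\,ga^2\xi^2,\qquad|V''/\Omega^2-1|\le C|\xi|(1+|\xi|)^d. \tag{5}
$$

Gaussian trial states of width $g^{-1/4}$, placed in opposite wells for $E_2$, give $e_0,E_2\le C\sqrt g$. By (5), it follows that $m_0\sim a^2$.

**Lemma 2.** *Let $\zeta=\omega/\Omega$ and $S=\int(1-\zeta^2)^2d\mu$. For $g\ge g_0(V)$, uniformly in $N$, one has $\langle\xi_1^{2k}\rangle\le C_k\eta^k$ and*

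$$
w=\frac\Omega2[1+O(\sqrt\eta)],\qquad v=\frac{1+O(\sqrt\eta)}{2\Omega}+S,\qquad S\le\frac{C\sqrt\eta}\Omega+\theta\frac{m_0}N .
$$

*Proof.* By (3) and (5), $L\ge ga^2(c\,\xi_1^2-C\eta)$. Equation (1) with $G=|\xi_1|^k$ gives

$$
\langle\xi_1^{2k+2}\rangle\le C\eta\langle\xi_1^{2k}\rangle+Ck^2\varepsilon^2\langle\xi_1^{2k-2}\rangle .
$$

The moment bounds follow by induction. Then (2) and (5) give

$$
\overline{(1-\zeta^2)^2}=\big\langle(1-V''/\Omega^2)^2\big\rangle\le C\eta .
$$

The estimate for $w$ follows from $|1-\zeta|\le|1-\zeta^2|$. The estimate for $v$ follows from

$$
v=S+\frac{\overline{2\zeta-\zeta^3}}{2\Omega},\qquad|2\zeta-\zeta^3-1|\le|1-\zeta^2|+|1-\zeta^2|^2 .
$$

Since $d\mu$ equals the probability measure divided by $2\Omega\zeta$, the region $\zeta>\sqrt\eta$ contributes at most $C\sqrt\eta/\Omega$ to $S$.

The remaining region contributes at most $\|\Phi_1\|^2$, where $\Phi_1$ is the spectral projection of $Q\Psi$ onto $L\le\sqrt\eta\,\Omega$. This vector is odd. If it is nonzero, the state $(\Psi+\Phi_1/\|\Phi_1\|)/\sqrt2$ has mean $Q$ equal to $\|\Phi_1\|$ and mean $L$ at most $\sqrt\eta\,\Omega/2$. By (4),

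$$
\|\Phi_1\|^2\le\frac{\sqrt\eta\,\Omega}{2g}+\theta\frac{m_0}N .\qquad∎
$$

### D. Bounded repulsion

With the oscillator strengths $f_n=2\omega_n|\langle\varphi_n,x\varphi_0\rangle|^2$, which sum to one, define

$$
\chi(s)=\sum_{n\ge1}\frac{f_n}{\omega_n^2+s^2},\qquad\mathcal G(s)=\frac{\chi(s)}{1+2g\chi(s)},
$$

$$
v_\infty(g)=\frac1\pi\int_0^\infty\mathcal G(s)\,ds,\qquad w_\infty(g)=\frac1\pi\int_0^\infty[1-s^2\mathcal G(s)]\,ds. \tag{6}
$$

**Lemma 3.** *As $N\to\infty$, $v_N\to v_\infty$ and $w_N\to w_\infty$, uniformly for bounded $g$.*

This is the expected Bogoliubov limit [4]. Because the interaction and the observables are unbounded here, the Appendix gives a proof.

## III. Applications

### A. Breathing dynamics

Take $V=x^4/4$, prepare the state $\Psi$, and change $g$ to $g+\delta$ at $t=0$. Let $M=N^{-1}\sum x_j^2$ and $m=\langle M\rangle$. The mean-field position variance is the second moment of the density, and it grows at order $t^2$ when $\delta>0$.

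**Theorem 1.** *For all $N$, $g$ and $\delta$,*

$$
m(t)=m+2\delta(m-v/N)t^2+O(t^4),
$$

$$
v(t)=v-\tfrac12\delta B_1t^4+O(t^6),\qquad w(t)=w+\tfrac16\delta B_2t^4+O(t^6),
$$

*where $m>v/N$ and*

$$
B_1=w-\langle Q^2M\rangle,\qquad B_2=5\langle F^2\rangle-3\langle FQM\rangle-6\langle\Pi M\Pi\rangle+3/N .
$$

*There is an absolute constant $C_0$ such that $B_1,B_2>0$ whenever $N$ is even and $N+g\ge C_0$. For bounded $g$, they are positive for all large $N$ of either parity. For each odd $N$, $B_1<0$ once $g$ is large enough.*

When $B_1,B_2>0$, raising the repulsion thus expands the cloud, lowers the position variance, and raises the momentum variance. This is the opposite behavior reported in [3]. (One sentence there interchanges the two directions, apparently by a slip.)

*Proof of the expansions.* The perturbation is $-\delta R$, with $R=\sum(x_j-\bar x)^2=NM-Q^2$, where $\bar x$ and $\bar p$ are the particle averages. Put $\mathcal L_0=i[H,\cdot]$ and $\mathcal L_1=-i\delta[R,\cdot]$. Then $\langle\mathcal L_0(\cdot)\rangle=0$ and $[\mathcal L_1,\mathcal L_0]=2\delta\mathcal D$, where $\mathcal D$ is the derivation

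$$
\mathcal Dx_j=x_j-\bar x,\qquad\mathcal Dp_j=-(p_j-\bar p).
$$

Since $\Psi$ is real, the three expectations are even in $t$. The formula for $m(t)$ follows from $\mathcal DM=2R/N$.

For $O=Q^2$ or $\Pi^2$, we have $\mathcal L_1O=\mathcal L_1\mathcal L_0O=0$ and

$$
\mathcal L_0^2Q^2=2\Pi^2-2QF,\qquad\mathcal L_0^2\Pi^2=2F^2-\{\Pi,\mathcal L_0F\}.
$$

Both expressions are annihilated by $\mathcal L_1^2$. So the second time derivative at $t=0$ vanishes, and the fourth equals $2\delta\langle\mathcal D\mathcal L_0^2O\rangle$.

For functions of the positions, $\mathcal L_0G=\frac12\sum\{\partial_jG,p_j\}$. This gives

$$
\mathcal DQ=\mathcal D\Pi=0,\qquad\mathcal DF=3(F-QM),\qquad\mathcal D\mathcal L_0F=\mathcal L_0(F-3QM)+3\{M,\Pi\}.
$$

We also have

$$
\langle QF\rangle=w,\qquad\langle\{\Pi,\mathcal L_0G\}\rangle=2\langle FG\rangle,\qquad\{\Pi,\{M,\Pi\}\}=4\Pi M\Pi-2/N .
$$

Hence $\langle\mathcal D\mathcal L_0^2Q^2\rangle=-6B_1$ and $\langle\mathcal D\mathcal L_0^2\Pi^2\rangle=2B_2$.

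*Proof of the signs.* It suffices to treat two kinds of sequences: $g\to\infty$ with $N$ even, and $N\to\infty$ with $g$ convergent. We show that along either,

$$
\|(M-m)\Phi\|=o(m)\|\Phi\|\quad(\Phi=Q\Psi,\ \Pi\Psi),\qquad\liminf\frac w{mv}>1. \tag{7}
$$

This gives $B_1>0$ directly. By (2), $\langle F^2\rangle\ge\frac12\overline{\omega^2}\,\overline\omega=3mw$, so (7) also gives $B_2\ge[2-o(1)]\langle F^2\rangle>0$.

The mean values of $L$ in the two normalized vectors are $1/(2v)$ and $3m/(2w)$. If $g\to\infty$, both are $O(\sqrt g)$ by Lemma 2. Since $(M-2g)^2\le4N^{-1}\sum U(x_j)$, Eq. (3) yields the first part of (7). Moreover, $w/(mv)\to3$.

If $g$ converges, both mean values are bounded. Equations (A1) and (A2) of the Appendix, with $b=x^2-m_0$, give the first part of (7) and $m-m_0\to0$. Jensen's inequality in (A3) gives

$$
w_\infty/v_\infty\ge1/\mathcal G(0)=2g+1/\chi(0).
$$

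To compare this with $m_0$, write $(h-e_0)^{-1}x\varphi_0=\psi\varphi_0$. The function $\psi$ is odd and increasing, since $\varphi_0^2\psi'=2\int_x^\infty y\varphi_0^2\,dy$. Also $(h-e_0)^2x\varphi_0=(x^3-2gx)\varphi_0$. Therefore

$$
1+2g\chi(0)=2\int x^3\psi\varphi_0^2>2m_0\int x\psi\varphi_0^2=m_0\chi(0),
$$

by Chebyshev's inequality, as $x^2$ and $x\psi$ both increase with $|x|$. This proves (7).

For fixed odd $N$, $\langle Q^2M\rangle\ge\langle Q^4\rangle/N\ge v^2/N$. By Theorem 3(iii) below, this is at least of order $g^2$, while $w=O(\sqrt g)$. ∎

At strong coupling the evolution can be followed beyond short times. Let $r=(g+\delta)/g>0$ and $\tau=\sqrt{2g}\,t$. Let $Y$ solve $Y''=rY-Y^3$ with $Y(0)=1$ and $Y'(0)=0$. Let $y_1,y_2$ solve

$$
y''+3Y(\tau)^2y=0 \tag{8}
$$

with initial data $(y,y')=(1,0)$ and $(0,1)$, respectively.

**Theorem 2.** *Fix $r$ and an even $N$. As $g\to\infty$, uniformly for bounded $\tau$,*

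$$
v(t)/v(0)\to y_1^2+3y_2^2,\qquad w(t)/w(0)\to\tfrac13y_1'^2+y_2'^2 .
$$

*The limiting uncertainty product is bounded in $\tau$ for $r<3/8$ and for $r>1/2$. Its envelope grows exponentially for $3/8<r<1/2$.*

*Proof.* In the variables $x/a$ and $\tau$, the problem is semiclassical with Planck constant $\kappa=a^{-3}$. The initial potential has nondegenerate global minima at the points $(s_j)\in\{\pm1\}^N$ with $\sum s_j=0$. They are related by permutations.

We use two standard results, valid for every $n$.

- Up to $O(\kappa^n)$ in norm, the ground state is a sum over these minima of harmonic ground states, each multiplied by a polynomial $1+O(\sqrt\kappa)$ in the displacement divided by $\sqrt\kappa$ [12].
- Up to $O(\kappa^n)$ on bounded time intervals, such a packet keeps this form. Its center follows the classical trajectory and its Gaussian follows the linearized flow [13].

The norm errors do not affect the variances. Indeed, the rescaled $Q^2$ and $\Pi^2$ are form-bounded by the rescaled Hamiltonian, which has bounded norm on the exact and approximate states.

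The trajectories are $s_jY(\tau)$. They occupy distinct phase-space points, so cross terms are negligible, and their center of mass stays at zero. Along each of them, the center-of-mass direction is an eigenvector of the Hessian with eigenvalue $3Y^2$. Its initial Gaussian has frequency $\sqrt3$. This proves the limits.

For $r=1$, Eq. (8) has constant frequency. For $r\ne\frac12,1$, $Y$ is an elliptic function of modulus $0<k<1$, and (8) rescales to Lamé's equation

$$
y''+(b-6k^2\operatorname{sn}^2)\,y=0 .
$$

Its instability intervals are $(-\infty,b_-)$, $(1+k^2,1+4k^2)$ and $(4+k^2,b_+)$, where $b_\pm=2(1+k^2)\pm2\sqrt{1-k^2+k^4}$ [14].

For $r>1/2$, $Y$ is a multiple of $\operatorname{dn}$ and $b=6>b_+$, so all solutions are bounded.

For $r<1/2$, $Y=\operatorname{cn}(\sqrt{1-r}\,\tau)$, with $k^2=1/[2(1-r)]$ and $b=6k^2$. Here $1+4k^2<b<b_+$. Instability therefore means $6k^2>4+k^2$, that is, $r>3/8$. ∎

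### B. Pathway from condensation to fragmentation

We return to a general even polynomial trap.

**Theorem 3.**

*(i) Uniformly in even $N$, as $g\to\infty$,*

$$
v_N=\frac{1+O(\sqrt\varepsilon)}{2\Omega},\qquad w_N=\frac\Omega2[1+O(\sqrt\varepsilon)],\qquad u_N=\frac14+O(\sqrt\varepsilon).
$$

*(ii) As $N\to\infty$, uniformly in $0\le g<\infty$,*

$$
w_N=[1+o(1)]\,w_\infty(g),\qquad v_N=[1+o(1)]\left[v_\infty(g)+\theta\Big(\frac{d-2}{d-1}\Big)^2\frac{(2g)^{2/(d-2)}}N\right].
$$

*(iii) For each odd $N\ge3$, as $g\to\infty$, $v_N$ is of exact order $a^2$ and $w_N$ of exact order $\sqrt g$. Hence $u_N\to\infty$.*

*Proof.* Part (i) is Lemma 2 with $\theta=0$. Letting $N\to\infty$ shows that $v_\infty$ and $w_\infty$ obey the same estimates.

For (ii), it suffices to consider subsequences along which $g$ converges or tends to infinity. Lemma 3 covers the first case. In the second, Lemma 2 gives the claim for $w_N$. It also gives the claim for $v_N$ if $N$ is even, or if $N\varepsilon\to\infty$, since then $a^2/N=o(1/\Omega)$.

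There remains odd $N$ with $N\varepsilon$ bounded, so that $\eta\le C/N$. Define

$$
\gamma=1-\frac{2g}{\Omega^2}\to\frac{d-2}{d-1}\ge\frac23,\qquad\sigma(x)=\frac{\Omega^2x-V'(x)}{\gamma\Omega^2a},\qquad Z=\sum_j\sigma(x_j).
$$

Since $\sigma(\pm a)=\pm1$ and $\sigma'(\pm a)=0$, $Z$ is a smooth version of the population imbalance $D=\sum\operatorname{sgn}x_j$. We have the exact identities

$$
Q=\frac F{\Omega^2}+\frac{\gamma aZ}{\sqrt N},\qquad S=\|(1-L^2/\Omega^2)Q\Psi\|^2=\frac{\gamma^2a^2}N\langle Z^2\rangle. \tag{9}
$$

So we must prove $\langle Z^2\rangle\to1$.

We first exclude large values of $Z$. Take $G=\sqrt{1+(Z-2)_+}-1$. Both $G$ and $G^2$ are 1-Lipschitz functions of $Z$. By (5) and Lemma 2, $\langle|\nabla Z|^2\rangle\le CN\eta/a^2\le C/a^2$. Apply (4) to the normalized vector $G\Psi$ and use (1):

$$
|\langle G^2Q\rangle|\le\sqrt{m_0/N}\,\langle G^2\rangle+\frac C{a\sqrt g}\langle G^2\rangle^{1/2}.
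$$

Furthermore, by (1) and (2),

$$
|\langle G^2F\rangle|=|\langle L^{1/2}G^2\Psi,L^{3/2}Q\Psi\rangle|\le C\sqrt g/a .
$$

Insert these bounds in the first identity of (9). Since $\sqrt N\varepsilon\to0$,

$$
\gamma\langle G^2Z\rangle\le[1+o(1)]\langle G^2\rangle+o(1).
$$

Now $Z\ge2$ wherever $G\ne0$, and $\lim\gamma>1/2$. Hence $\langle G^2Z\rangle\to0$. With reflection symmetry, this gives

$$
\langle Z^2\mathbf 1_{|Z|\ge5/2}\rangle\to0 .
$$

The Appendix shows that $\langle(Z-D)^2\rangle\to0$. Because $D$ is an odd integer, $|Z|<5/2$ implies either $|D|=1$ or $|Z-D|>1/2$. Thus $\langle Z^2\rangle\to1$, which proves (ii).

For (iii), the upper bounds are in Lemma 2. In the variables $y=x/a$, the total potential divided by $2ga^2$ tends to

$$
W(\mathbf y)=\sum_jU_\infty(y_j)+\frac1{2N}\Big(\sum_jy_j\Big)^2 .
$$

A Gaussian trial state gives $E/(2ga^2)\le\min W+o(1)$. The distribution of $\mathbf y$ therefore concentrates on the compact set of minimizers of $W$.

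A critical point with $\sum y_j=0$ has all $y_j\in\{0,\pm1\}$. For odd $N$, one coordinate must then vanish, so $W\ge U_\infty(0)\ge1/4$. However, $W(1,-1,\dots,1)=1/(2N)\le1/6$. Thus $\sum y_j\ne0$ at every minimizer.

It follows that $v_N\ge c_Na^2$ and $\overline{\omega^2}=\langle V''\rangle\ge c_Ng$ for some $c_N>0$. Since $\overline{\omega^4}\le Cg^2$, Hölder's inequality gives

$$
2w_N\ge\big(\overline{\omega^2}\big)^{3/2}\big(\overline{\omega^4}\big)^{-1/2}\ge c_N'\sqrt g .\qquad∎
$$

In the quartic trap, $\Omega=\sqrt{6g}$ and the odd term equals $8\lambda_0/9$. As $N$ and $g$ tend to infinity in any manner,

$$
u_N\sim\frac14+\theta\,\frac{4\sqrt6}9\,\frac{g^{3/2}}N .
$$

Parity therefore becomes visible at $g$ of order $N^{2/3}$. At fixed $\lambda_0>0$, the position variance per particle has no infinite-particle limit. It tends to $0$ along even $N$ and to $8\lambda_0/9$ along odd $N$.

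**Theorem 4.** *Let $V=x^4/4$. For every $N\ge2$,*

$$
v_N'(0)<0,\qquad w_N'(0)>0,\qquad u_N'(0)>0 .
$$

*For every even $N$, $u_N$ attains its global maximum, and all maximizers lie in $(0,g_*]$ with $g_*$ independent of $N$. The number of depleted particles at a maximizer is bounded independently of $N$.*

*Proof.* Use $\Lambda=\lambda_0(N-1)$ as the parameter, so that the interaction is $-\Lambda\sum x_j^2+2\lambda_0\sum_{j<k}x_jx_k$. At $\Lambda=0$, the quantities $v$, $w$ and $\mu$ are those of one particle.

For $p^2/2+x^4/4-\Lambda x^2$, the virial theorem gives the energy as $\frac34\langle p^2\rangle-\frac12\Lambda\langle x^2\rangle$. Hence, at $\Lambda=0$,

$$
w=\langle x^4\rangle=\tfrac43e_0,\qquad\partial_\Lambda\langle p^2\rangle=-\tfrac23v .
$$

First-order perturbation theory, including the pair term, gives for every $N$

$$
\frac{dv}{d\Lambda}=2I-\overline{\left[\frac1{\omega\omega'(\omega+\omega')}\right]},\qquad
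\frac{dw}{d\Lambda}=-\frac23v+\overline{\left[\frac1{\omega+\omega'}\right]} .
$$

Here $\omega$ and $\omega'$ are averaged independently, and $I=\sum_{n\ge1}|\langle\varphi_n,x^2\varphi_0\rangle|^2/\omega_n$.

The weights $|\langle\varphi_n,x^2\varphi_0\rangle|^2$, $n\ge1$, have sum $w-v^2$ and, by (1), first moment $2v$. Using the Cauchy–Schwarz and Jensen inequalities and $\omega\ge\omega_1$,

$$
\frac{(w-v^2)^2}v-\frac{2v^2}{\omega_1}\le\frac{dv}{d\Lambda}\le\frac{2(w-v^2)}{\omega_2}-\frac1{16w^3},\qquad
\frac{dw}{d\Lambda}\ge\frac1{4w}-\frac23v. \tag{10}
$$

The lowest eigenvalues of $-\partial_x^2+x^4$ are $1.06036\ldots$, $3.79967\ldots$ and $7.45569\ldots$ [15]. Those of $h$ are $2^{-4/3}$ times these. Thus

$$
0.5610<w<0.5611,\qquad\omega_1>\alpha:=1.087,\qquad\omega_2>2.53 .
$$

Averaging $(\omega-\alpha)(\omega-4)^2/\omega\ge0$ and using $\overline{\omega^2}=3v$, we find

$$
0.4455<\frac1{4w}\le v\le\frac{16+8\alpha-2(8+\alpha)w}{32\alpha-3}<0.4563 .
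$$

Equation (10) now gives $dv/d\Lambda<-0.06$, $dw/d\Lambda>0.14$, and

$$
\frac{d\ln u}{d\Lambda}>0.597-0.840+0.251>0 .
$$

The value $u_N(0)$ does not depend on $N$. It exceeds $1/4$, because the quartic ground state is not Gaussian. By Theorem 3(i), $u_N(g)<u_N(0)$ for all even $N$ and all $g$ beyond a common $g_*$. Continuity and $u_N'(0)>0$ give the maximum.

Finally, (A1) bounds the number of depleted particles by $gm_0/\omega_1$, which is bounded on $[0,g_*]$. ∎

## IV. Summary and conclusions

We have determined the large-$N$ position and momentum variances along the entire pathway from condensation to fragmentation. For even $N$, the Bogoliubov expressions (6) remain valid uniformly in the coupling, even where there is no single condensate. For odd $N$, the unpaired boson adds a term that eventually dominates the position variance.

The maximum observed in [3] for $N=20$ exists for every even $N$. For large $N$ it occurs while the system is fully condensed, so it does not signal fragmentation. After a quench, the variances respond only at order $t^4$, with the signs given in Theorem 1. At strong coupling, the limiting uncertainty product grows exponentially when the repulsion is reduced to between $3/8$ and $1/2$ of its initial value.

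We have not proved that the variances are monotone at every intermediate coupling, or that the maximum is unique. The time window in Theorem 1 and the convergence in Theorem 2 are not claimed to be uniform in $N$.

## Appendix: Details of the limits

### 1. Proof of Lemma 3

Following Lewin, Nam, Serfaty, and Solovej [4], embed the $N$-boson space in the Fock space over $\varphi_0^\perp$, with number operator $\mathcal N\le N$. Let $K=\sum(h_j-e_0)$. The trial state $\varphi_0^{\otimes N}$ gives

$$
\omega_1\mathcal N\le K\le L+gm_0. \tag{A1}
$$

Let $b$ be a Hermitian one-body operator with zero mean in $\varphi_0$ and $b^2\le C(h-e_0+1)$. With $b_\perp$ its compression to $\varphi_0^\perp$,

$$
N^{-1/2}\sum_jb_j=a^\dagger(b\varphi_0)\sqrt{1-\mathcal N/N}+\text{h.c.}+N^{-1/2}d\Gamma(b_\perp).
$$

Since $d\Gamma(b_\perp)^2\le\mathcal N\,d\Gamma(b_\perp^2)\le CNK$, we have, for bounded $g$,

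$$
\Big\|N^{-1/2}\sum_jb_j\Phi\Big\|\le C\|(K+1)^{1/2}\Phi\|. \tag{A2}
$$

Let $g_N\to g$, and identify the Fock spaces through the eigenbases of $h$. The ratios $\omega_n(g_N)/\omega_n(g)$ tend to $1$ uniformly in $n$. On vectors with finitely many excitations in finitely many modes, $Q$ and $\Pi$ converge to

$$
\mathsf q=\sum\sqrt{f_n}\,\mathsf q_n,\qquad\mathsf p=\sum\sqrt{f_n}\,\mathsf p_n ,
$$

where $\mathsf q_n,\mathsf p_n$ are canonical variables of the oscillator of frequency $\omega_n$. Using these vectors as trial states gives

$$
\limsup(E-Ne_0)\le\inf\operatorname{spec}(K+g\mathsf q^2).
$$

By (A1), $\langle K\rangle$ is bounded, and $K$ has compact resolvent on the Fock space. Along a subsequence, therefore, $\Psi\to\Phi$ in norm and $Q\Psi\to\mathsf q\Phi$ weakly.

Both terms of $E-Ne_0=\langle K\rangle+g_N\|Q\Psi\|^2$ are lower semicontinuous. Hence $\Phi$ is a ground state of $K+g\mathsf q^2$, and $\langle K\rangle\to\langle\Phi,K\Phi\rangle$. The convergence thus holds in the form norm of $K$, and (A2) implies that both variances converge.

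The operator $K+g\mathsf q^2$ is a strictly positive quadratic Hamiltonian, up to a constant, with rank-one pairing. Its ground state is therefore unique and Gaussian [4]. Its matrix of squared frequencies is $\mathsf A=\operatorname{diag}(\omega_n^2)+2g|\mathsf e\rangle\langle\mathsf e|$, with $\mathsf e=(\sqrt{f_n})_n$. Consequently,

$$
v_\infty=\tfrac12\langle\mathsf e,\mathsf A^{-1/2}\mathsf e\rangle,\qquad w_\infty=\tfrac12\langle\mathsf e,\mathsf A^{1/2}\mathsf e\rangle,\qquad\langle\mathsf e,(\mathsf A+s^2)^{-1}\mathsf e\rangle=\mathcal G(s). \tag{A3}
$$

The integral representation of the square root gives (6). The sequence $g_N$ was arbitrary, so the convergence is locally uniform. ∎

### 2. Proof that $\langle(Z-D)^2\rangle\to0$

Here $N$ is odd, $N,g\to\infty$, and we may assume that $N\varepsilon$ converges to a finite limit. Set $s=\operatorname{sgn}x$ and $\rho=N(\sigma-s)$. Taylor's formula gives $|\rho|\le CN\xi^2(1+|\xi|)^d$.

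By Lemma 2, all moments of $\rho$ in $\Psi$ are bounded. The same induction, with $h-e_0$ in place of $L$, bounds its moments in $\varphi_0$. Since

$$
\langle(Z-D)^2\rangle=N^{-1}\langle\rho_1^2\rangle+(1-N^{-1})\langle\rho_1\rho_2\rangle,
$$

it suffices to show that $\langle\rho_1\rho_2\rangle\to0$.

The harmonic approximation [12] gives $e_0\sim\frac12U''(a)^{1/2}$ and $e_2\sim3e_0$. Two Gaussians of the corresponding width in opposite wells give $E_2\le2e_0+o(\sqrt g)$. A product of pair states gives

$$
N\langle h_1\rangle\le E\le\tfrac12(N-1)E_2+e_0+\lambda_0m_0 .
$$

Therefore

$$
\langle h_1\rangle-e_0\le\sqrt g\,\big[o(1)+C/(N^2\varepsilon)\big]. \tag{A4}
$$

If $N\varepsilon\to0$, then (5) and (A4) give $N\langle\xi_1^2\rangle\le C(N\varepsilon+1/N)\to0$. As the higher moments are bounded, $\langle\rho_1^2\rangle\to0$, and the claim follows.

If $N\varepsilon$ has a positive limit, let $\mathcal P$ project onto the span of $\varphi_0$ and $s\varphi_0$. A Neumann condition at $x=0$ lowers $h$ and leaves the eigenvalues $e_0,e_2,\dots$ on each half-line. Hence $h-e_0\ge\omega_2(1-\mathcal P)$, and (A4) gives $\|(1-\mathcal P_1)\Psi\|\to0$.

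The projector $\mathcal P$ commutes with $s$, and $\mathcal P\rho\mathcal P=\beta s\mathcal P$, where $\beta=\langle\varphi_0,s\rho\varphi_0\rangle$ is bounded. The moment bounds then give

$$
\langle\rho_1\rho_2\rangle=\beta^2\langle s_1s_2\rangle+o(1).
$$

Finally, by Lemma 2,

$$
\langle s_1s_2\rangle=\frac{\langle x_1x_2\rangle}{a^2}+o(1)=\frac{v-\langle x_1^2\rangle}{(N-1)a^2}+o(1)\to0 .\qquad∎
$$
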